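\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Large finite groups with few conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k(G)$ be the number of conjugacy classes of a finite group $G$. The smallest known values of $k(G)$ for large $|G|$ are of size $(\log |G|)^{3-o(1)}$, and go back to Kov\'acs and Leedham-Green in 1986. We show that, for every $\epsilon>0$, there are arbitrarily large supersolvable groups with $k(G) \leq (\log |G|)^{2+\epsilon}$. The proof combines an exact class number formula for groups of truncated power series with a recently announced theorem on the prime factors of $p-1$. If only classical sieve results are used, the exponent obtained is $11/4$.
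\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $k(G)$ denote the number of its conjugacy classes. If $g_1,\dots,g_{k(G)}$ represent these classes, then
\begin{equation}
\sum_{i=1}^{k(G)} \frac{1}{|C_G(g_i)|} = 1.
\end{equation}
From this identity Landau \cite{La} deduced in 1903 that the number
\begin{equation}
N(k) := \max \{ |G| : k(G) \leq k \}
\end{equation}
is finite for every $k$. Problem 3 on Brauer's list \cite{Br} asks for substantially better bounds than this argument provides. In other words, one wants to know how small $k(G)$ can be in terms of $|G|$. The work on this problem falls into two parts.\footnote{Throughout, $\log$ is the logarithm to base 2 and $\ln$ is the natural logarithm.}

(i) {\em Lower bounds for $k(G)$.} Pyber \cite{P} proved that $k(G) \geq c \log |G|/(\log \log |G|)^8$ for large $|G|$ and an absolute constant $c>0$. The exponent $8$ was reduced to $7$ by Keller \cite{Ke}, and to $3+\epsilon$ by Baumeister, Mar\'oti and Tong-Viet \cite{BMT}. For nilpotent groups, Jaikin-Zapirain \cite{J} showed that $k(G)/\log |G|$ tends to infinity with $|G|$.

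(ii) {\em Examples with small $k(G)$.} Much less has been done in this direction. The standard examples are the following.

\begin{theorem}[Kov\'acs and Leedham-Green \cite{KL}]\label{thm:KL}
For every prime $p \geq 5$ there is a group $G$ of order $p^p$ with $k(G) = \frac{1}{2}(p^3-p^2+p+1)$. In particular, $k(G) < (\log |G|)^3$.
\end{theorem}

Etingof \cite{E} has recently explained how $p$-groups of this kind arise from the formal classification of power series under composition, and describes them as the most noncommutative finite groups currently known. We are not aware of any earlier infinite family satisfying $k(G) \leq (\log |G|)^c$ with a fixed $c<3$. Bertram \cite{Be} has remarked, in particular, that none is known with $k(G) < (\log |G|)^2$. In terms of Landau's function, the results just quoted give
\begin{equation}\label{eq:known}
k^{1/3} \ll \log N(k) \leq k^{1+o(1)}.
\end{equation}
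The question which concerns us here is:

\medskip
{\em Is the exponent $3$ in Theorem \ref{thm:KL} the least possible for finite groups?}
\medskip

\noindent We show that it is not.

\begin{main}
\

{\rm (i)} Let $\epsilon>0$. For every sufficiently large $k$, there is a supersolvable group $G$ of odd order with $k(G) \leq k$ and $\log |G| \geq k^{1/2-\epsilon}$. Hence
\begin{equation}
\log N(k) \geq k^{1/2-o(1)},
\end{equation}
and for every $\epsilon>0$ there are arbitrarily large finite groups with $k(G) \leq (\log |G|)^{2+\epsilon}$.

{\rm (ii)} There are arbitrarily large supersolvable groups with $k(G) < (\log |G|)^{11/4}$.

{\rm (iii)} If $\ell$ and $p = m\ell+1$ are odd primes, where $m$ is an integer with $m \leq \log p$, then there is a group $G$ of order $\ell p^{2\ell-1}$ with $k(G) < (\log |G|)^2$.
\end{main}

Part (ii) is weaker than part (i), and is listed because its proof uses less. Part (i) depends on the Poisson--Dirichlet law for the prime factors of $p-1$, which we quote from a preprint \cite{O} of September 2026. Part (ii) needs only a sieve result of Heath-Brown \cite{HB} from 1986, and is already enough to answer the question above. As for the threshold $(\log |G|)^2$ mentioned by Bertram, we reach it only up to an $\epsilon$ in the exponent. By part (iii) it is crossed infinitely often if, for instance, there are infinitely many Sophie Germain primes.

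Our groups are extensions of $p$-groups of power series by cyclic groups of dilations $x \mapsto ax$. The dilations fuse many classes of the $p$-group. But they also contribute classes of their own, and the balance is governed by the divisors of $p-1$. Section 2 contains the normal forms and the number theory that we need. In Section 3 we count the classes exactly and deduce the Main Theorem. Section 4 discusses what remains open.

\section{Preliminaries}

Let $p$ be an odd prime, $t$ a divisor of $p-1$ and $n$ a positive integer. We write $G(p,t,n)$ for the group of all polynomials
\begin{equation}
f = a_0 x + a_1 x^2 + \dots + a_n x^{n+1}, \qquad a_i \in \F_p, \quad a_0^t = 1,
\end{equation}
under composition modulo $x^{n+2}$. Its order is $tp^n$. The map $f \mapsto a_0$ is a homomorphism to $\F_p^{\times}$, and its kernel $P$ is a normal Sylow $p$-subgroup. The dilations $\sigma_a := ax$ with $a^t=1$ form a cyclic complement $T$ of order $t$.

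For $1 \leq j \leq n+1$, the elements congruent to $x$ modulo $x^{j+1}$ form a normal subgroup of order $p^{n+1-j}$, since they are the kernel of reduction modulo $x^{j+1}$. Hence $G(p,t,n)$ is supersolvable.

Each non-identity element of $P$ has the form $x + bx^{j+1} + \cdots$, with $b \neq 0$ and $1 \leq j \leq n$. We call $j$ its {\em depth} and $b$ its {\em leading coefficient}. The dilations act on $P$ by
\begin{equation}\label{eq:torus}
\sigma_a^{-1} \circ \Big( x + \sum_{j=1}^n a_j x^{j+1} \Big) \circ \sigma_a = x + \sum_{j=1}^n a^j a_j x^{j+1}.
\end{equation}
So if $a$ has multiplicative order $d$, the centralizer of $\sigma_a$ in $P$ is
\begin{equation}
Q_d := \Big\{ x + \sum_{j=1}^n a_j x^{j+1} \; : \; a_j = 0 \text{ unless } d \mid j \Big\}.
\end{equation}
Conjugation inside $P$ is controlled by the following standard computation.

\begin{lemma}\label{lem:conj}
Let $f = x + bx^{j+1} + \cdots$ and $g = x + \gamma x^{i+1} + \cdots$ be power series over $\F_p$, where $i,j \geq 1$. Then
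\begin{equation}\label{eq:conj}
g^{-1} \circ f \circ g \equiv f + (j-i)\, b \gamma \, x^{i+j+1} \pmod{x^{i+j+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f = x+u$ and $g = x+v$. When $u(x+v)$ is expanded by the binomial theorem, every term containing $v^2$ has degree at least $j+1+2i \geq i+j+2$. Thus, modulo $x^{i+j+2}$, we have $f \circ g \equiv x+u+v+u'v$, and in the same way $g \circ f \equiv x+u+v+v'u$. Therefore
\[
f \circ g - g \circ f \equiv u'v - v'u \equiv (j-i)\, b\gamma\, x^{i+j+1} \pmod{x^{i+j+2}}.
\]
Put $h := g^{-1} \circ f \circ g$. The left-hand side equals $g \circ h - g \circ f$, which is $h-f$ multiplied by a power series with constant term $1$. This gives \eqref{eq:conj}.
\end{proof}

In particular, conjugation by an element of $P$ changes neither the depth nor the leading coefficient.

\begin{definition}
Let $1 \leq j \leq n$. A {\em normal form of depth $j$} is an element
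\begin{equation}
f_{j,b,c} := x + bx^{j+1} + cx^{2j+1} \in P,
\end{equation}
where $b \in \F_p^{\times}$ and $c \in \F_p$, and where we require $c=0$ if $2j>n$.
\end{definition}

Thus there are $(p-1)\rho_j$ normal forms of depth $j$, where
\begin{equation}
\rho_j := \begin{cases} p, & \text{if } 2j \leq n, \\ 1, & \text{if } 2j > n. \end{cases}
\end{equation}
For $d=1$, the next lemma is the classical formal classification of series tangent to the identity, in the truncated form given in \cite[Theorem 12]{E}. We need it for every $Q_d$, and the usual argument carries over.

\begin{lemma}\label{lem:normal}
Suppose $n \leq p+1$ and let $d \mid t$. Every non-identity element of $Q_d$ is conjugate in $Q_d$ to exactly one normal form. The normal forms lying in $Q_d$ are those whose depth is divisible by $d$.
\end{lemma}

\begin{proof}
The last statement is immediate. Note that if $i,j \geq 1$ and $i+j \leq n$, then $|i-j| \leq n-2 < p$. Hence
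\begin{equation}\label{eq:nonres}
j-i \neq 0 \text{ in } \F_p \quad \text{whenever } i \neq j \text{ and } i+j \leq n.
\end{equation}

Let $f \in Q_d$ have depth $j$ and leading coefficient $b$, so that $d \mid j$. Go through the multiples $r$ of $d$ with $j < r \leq n$ and $r \neq 2j$, in increasing order. For each such $r$ put $i := r-j$, and conjugate by $x + \gamma x^{i+1} \in Q_d$. By Lemma \ref{lem:conj}, this adds $(j-i)b\gamma$ to the coefficient of $x^{r+1}$ and leaves all earlier coefficients unchanged. By \eqref{eq:nonres}, we can choose $\gamma$ so that the coefficient of $x^{r+1}$ becomes zero. We stay inside $Q_d$ throughout, so we end with a normal form.

For uniqueness, suppose that $f$ and $h = g^{-1} \circ f \circ g$ are both normal forms, where $g \in P$ has depth $i$. They have the same depth $j$ and the same leading coefficient, so $h-f$ is a scalar multiple of $x^{2j+1}$. If $i+j>n$, then $h=f$ by Lemma \ref{lem:conj}. If $i=j$, the same lemma shows that the coefficient of $x^{2j+1}$ in $h-f$ is zero, and again $h=f$. In the remaining case, \eqref{eq:conj} and \eqref{eq:nonres} show that $h-f$ has a non-zero term of degree $i+j+1 \leq n+1$. This is impossible, since $i+j+1 \neq 2j+1$.
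\end{proof}

We finish this section with two results on shifted primes.

\begin{lemma}[Heath-Brown {\cite[Lemma 1]{HB}}]\label{lem:HB}
There are infinitely many primes $p$ such that $(p-1)/2$ is either a prime, or a product of two primes which both exceed $p^{1/4}$.
\end{lemma}

\begin{lemma}\label{lem:PD}
Let $0<\delta<1/2$. For every sufficiently large $X$, there are primes $p$ and $\ell$ such that
\begin{equation}
p \leq X, \qquad \ell \mid p-1, \qquad \ell > X^{1-2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{O}, which confirms a conjecture of Ford, Konyagin and Luca and states the following. Choose a prime $p$ uniformly from $[3,X]$, and let $\ell_1 \geq \ell_2 \geq \cdots$ be the prime factors of $p-1$, with multiplicity. As $X \to \infty$, the sequence $(\log \ell_i/\log(p-1))_{i \geq 1}$ converges, in its finite-dimensional distributions, to the Poisson--Dirichlet law with parameter one.

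Under this law, the largest component has density $1/s$ for $s \in (1/2,1)$. So the proportion of primes $p \leq X$ with $\ell_1 > (p-1)^{1-\delta}$ tends to $-\ln(1-\delta)$, which is positive. The proportion with $p-1 \leq X^{1-\delta}$ tends to zero. For large $X$ there is thus a prime $p \leq X$ with $\ell_1 > X^{(1-\delta)^2} > X^{1-2\delta}$.
\end{proof}

\section{Proof of Main Theorem}

Everything rests on the following formula.

\begin{lemma}\label{lem:count}
Let $p$ be an odd prime, $t \mid p-1$ and $1 \leq n \leq p+1$. Then
\begin{equation}\label{eq:count}
k(G(p,t,n)) = t + \frac{p-1}{t} \Bigg( p \sum_{1 \leq j \leq n/2} \gcd(j,t)^2 + \sum_{n/2 < j \leq n} \gcd(j,t)^2 \Bigg).
\end{equation}
\end{lemma}

\begin{proof}
Put $G := G(p,t,n)$. As $G/P$ is abelian, each coset $\sigma_a P$ is a union of conjugacy classes. We count the classes one coset at a time.

Fix $a$ with $a^t=1$, and let $d$ be its order. An element of $\sigma_a P$ can be written uniquely as a commuting product of a $p'$-element and a $p$-element. Since $G$ is solvable and $T$ is a Hall $p'$-subgroup, the $p'$-part is conjugate to an element of $T$. Comparing linear coefficients shows that this element is $\sigma_a$. Now
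\[
C_G(\sigma_a) = Q_d T,
\]
and the $p$-elements of this group are the elements of $Q_d$. So every class in $\sigma_a P$ contains an element $\sigma_a \circ u$ with $u \in Q_d$. By uniqueness of the decomposition, $\sigma_a \circ u_1$ and $\sigma_a \circ u_2$ are conjugate in $G$ if and only if $u_1$ and $u_2$ are conjugate in $Q_d T$. Hence the classes of $G$ in $\sigma_a P$ correspond to the $T$-orbits on the conjugacy classes of $Q_d$.

One such orbit consists of the identity class. By Lemma \ref{lem:normal}, the other classes of $Q_d$ correspond to the normal forms whose depth $j$ is divisible by $d$. By \eqref{eq:torus}, the group $T$ permutes these normal forms according to the rule
\[
\sigma_{\alpha}^{-1} \circ f_{j,b,c} \circ \sigma_{\alpha} = f_{j,\, \alpha^j b,\, \alpha^{2j} c}.
\]
Since $b \neq 0$, the stabilizer of $f_{j,b,c}$ is $\{\sigma_\alpha \in T : \alpha^j = 1\}$, which has order $\gcd(j,t)$. The $(p-1)\rho_j$ normal forms of depth $j$ therefore fall into orbits of size $t/\gcd(j,t)$. The condition $d \mid j$ means that $a^j=1$, so the number of classes of $G$ in $\sigma_a P$ is
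\begin{equation}\label{eq:coset}
1 + \frac{p-1}{t} \sum_{\substack{1 \leq j \leq n \\ a^j = 1}} \rho_j \gcd(j,t).
\end{equation}
Finally we sum \eqref{eq:coset} over the $t$ values of $a$. Each $j$ occurs for exactly $\gcd(j,t)$ of them, and \eqref{eq:count} follows.
\end{proof}

When $t=1$ and $n=p$, the formula returns the number $\frac12(p^3-p^2+p+1)$ of Theorem \ref{thm:KL}. Adjoining all the dilations does not lower the exponent: for $t=p-1$ and $n=p$, the single term $j=(p-1)/2$ contributes $p(p-1)^2/4$. What we need is a large $t$ which has no large divisor up to $n/2$. The best case is that of a prime.

\begin{corollary}\label{cor:prime}
Let $\ell$ and $p = m\ell+1$ be odd primes, where $m$ is an integer, and let $G := G(p,\ell,2\ell-1)$. Then $G$ is supersolvable, of odd order $\ell p^{2\ell-1}$, and
\begin{equation}\label{eq:prime}
k(G) = m(\ell-1)(p+1) + p\ell < \frac{3}{2}\, p^2.
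\end{equation}
\end{corollary}

\begin{proof}
Here $m$ is even, so $2\ell-1 \leq p-2$ and Lemma \ref{lem:count} applies. The first sum in \eqref{eq:count} runs over $1 \leq j \leq \ell-1$ and equals $\ell-1$. The second runs over $\ell \leq j \leq 2\ell-1$ and equals $\ell^2+\ell-1$. Thus
\[
k(G) = \ell + m\big( p(\ell-1) + \ell^2 + \ell - 1 \big) = m(\ell-1)(p+1) + p\ell.
\]
The first term on the right is less than $p^2$, and the second is less than $p^2/2$.
\end{proof}

For example, $\ell=11$ and $p=23$ give a group of order $11 \cdot 23^{21} > 10^{29}$ with $733$ conjugacy classes. We now prove the three parts of the Main Theorem in turn.

\medskip
\noindent {\em Step 1: part (i).} We may assume that $\epsilon<1/2$. Let $k$ be large, and apply Lemma \ref{lem:PD} with $X := (2k/3)^{1/2}$ and $\delta := \epsilon/2$. We obtain primes $p \leq X$ and $\ell \mid p-1$ with $\ell > X^{1-\epsilon}$. Both are odd, since $k$ is large. The group $G$ of Corollary \ref{cor:prime} then satisfies $k(G) < \frac32 X^2 = k$ and
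\begin{equation}
\log |G| > \ell > (2k/3)^{(1-\epsilon)/2} \geq k^{1/2-\epsilon},
\end{equation}
the last inequality holding for large $k$. It follows that $k(G) \leq (\log |G|)^{2/(1-2\epsilon)}$. As $\epsilon$ is arbitrary, this proves part (i).

\medskip
\noindent {\em Step 2: part (ii).} Let $p$ be a large prime as in Lemma \ref{lem:HB}. Put $t := (p-1)/2$ and $G := G(p,t,2t-1)$. The number $t$ has at most three proper divisors, and each of them is at most $tp^{-1/4}$. Therefore
\begin{equation}
S := \sum_{j=1}^{t-1} \gcd(j,t)^2 \leq \sum_{d \mid t, \; d<t} d^2 \cdot \frac{t}{d} \leq 3t^2 p^{-1/4} < p^{7/4}.
\end{equation}
The two sums in \eqref{eq:count} are equal to $S$ and $t^2+S$ respectively, so
\begin{equation}
k(G) = t + 2\big( (p+1)S + t^2 \big) = O(p^{11/4}).
\end{equation}
On the other hand, $\log |G| \geq (p-2)\log p$. Hence $k(G) < (\log |G|)^{11/4}$ once $p$ is large enough. Lemma \ref{lem:PD} has not been used in this step.

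\medskip
\noindent {\em Step 3: part (iii).} Take $G$ as in Corollary \ref{cor:prime}. We have $\ell \geq 3$ and $p \geq 7$, so the hypothesis $m \leq \log p$ gives
\begin{equation}
\log |G| \geq (2\ell-1)\, m \geq \frac{5}{3}\, \ell m = \frac{5}{3}(p-1) \geq \frac{10}{7}\, p.
\end{equation}
Thus $(\log |G|)^2 > 2p^2 > k(G)$, by \eqref{eq:prime}. The Main Theorem is proved. \qed

\section{Discussion}

One may wonder whether another choice of $t$ and $n$ would give a smaller exponent, or would give the exponent $2+\epsilon$ without any deep information about primes. Within the range of Lemma \ref{lem:count}, neither is possible.

\begin{corollary}\label{cor:converse}
Let $0<\epsilon<1/4$, and let the prime $p$ be sufficiently large in terms of $\epsilon$. Let $G = G(p,t,n)$, where $t \mid p-1$ and $1 \leq n \leq p+1$. Then

{\rm (i)} $k(G) \geq (\log |G|)^{2-\epsilon}$,

{\rm (ii)} if $k(G) \leq (\log |G|)^{2+\epsilon}$, then $p-1$ has a prime factor greater than $\frac14 p^{1-4\epsilon}$.
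\end{corollary}

\begin{proof}
We have $\log |G| \leq 2n \log p$. If $n=1$, then $k(G) = t + (p-1)/t \geq 2\sqrt{p-1}$, so (i) holds and the hypothesis of (ii) fails. Suppose then that $n \geq 2$. A divisor $d$ of $t$ with $d \leq n/2$ has at least $n/(4d)$ multiples in $[1,n/2]$. For each such $d$, formula \eqref{eq:count} gives
\begin{equation}\label{eq:lower}
k(G) \geq \frac{p-1}{t} \cdot \frac{pnd}{4} \geq \frac{p^2 nd}{8t}.
\end{equation}
With $d=1$ we get $k(G) \geq pn/4$, whereas $(\log |G|)^{2-\epsilon} \leq 4n(p+1)^{1-\epsilon}(\log p)^2$. This proves (i).

Under the hypothesis of (ii), we have $k(G) \leq (2n\log p)^{2+\epsilon} \leq n^2 p^{2\epsilon}/8$. So \eqref{eq:lower} yields
\[
\frac{p}{t} \cdot \frac{p}{n} \cdot d \leq p^{2\epsilon}
\]
for every divisor $d \leq n/2$ of $t$. Here $p/t > 1$ and $p/n \geq 1/2$. Taking $d=1$ shows that $n \geq p^{1-2\epsilon}$ and $t \geq \frac12 p^{1-2\epsilon} > 2p^{2\epsilon}$. The general case then shows that $t$ has no divisor in the interval $(2p^{2\epsilon}, \frac12 p^{1-2\epsilon}]$. Let $d_0$ be the least divisor of $t$ exceeding $2p^{2\epsilon}$, and let $\ell$ be a prime factor of $d_0$. Then $d_0 > \frac12 p^{1-2\epsilon}$ and $d_0/\ell \leq 2p^{2\epsilon}$, whence $\ell > \frac14 p^{1-4\epsilon}$.
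\end{proof}

So, for these groups, attaining the exponent $2+o(1)$ is equivalent to finding infinitely many primes $p$ for which $p-1$ has a prime factor of size $p^{1-o(1)}$. The extreme case is that of a Sophie Germain prime $\ell$, with $p=2\ell+1$. There \eqref{eq:prime} reads $k(G) = 6\ell^2+\ell-4$, and hence
\begin{equation}
k(G) = \Big( \frac32 + o(1) \Big) \left( \frac{\log |G|}{\log \log |G|} \right)^2
\end{equation}
along any infinite sequence of such primes.

The Main Theorem replaces \eqref{eq:known} by
\begin{equation}
k^{1/2-o(1)} \leq \log N(k) \leq k^{1+o(1)},
\end{equation}
and we have not determined the true exponent. Our count relies on \eqref{eq:nonres}, which fails once $n>p+1$. To get beyond $1/2$ by a similar method, one would need $p$-groups of length much greater than $p$ whose conjugacy classes are still about as large as those of $P$. We know of no such groups, and we suspect that $1/2$ is the correct value. Finally, our improvement comes entirely from elements of order prime to $p$. Whether the exponent $3$ of Kov\'acs and Leedham-Green is the least possible for $p$-groups is a question that this paper leaves open.

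\end{document}
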